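# A short proof of the heat content asymptotics for singular initial temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg, Gilkey and Seeley proved that the heat content has a complete small-time expansion when the initial temperature behaves like $r^{-\alpha}$ at the boundary, and they computed the first three boundary coefficients. We reprove both results in full generality, without pseudo-differential operators, invariance theory or analytic continuation. The proof consists of one recursion along the normal geodesics, one $L^2$ estimate and one Gamma integral. It treats Dirichlet and Robin conditions together and gives a formula for every coefficient.

## 1. The theorem

Let $M$ be a compact Riemannian manifold of dimension $m$ with smooth boundary, and let $r$ be the distance to $\partial M$. Let $D$ be an operator of Laplace type on a vector bundle $V$, so that $D=-(\operatorname{tr}\nabla^2+E)$ for a connection $\nabla$ and an endomorphism $E$. We do not assume self-adjointness. Let $B$ be one of the boundary operators
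$$Bu=u|_{\partial M}\quad\text{(Dirichlet)},\qquad Bu=(\nabla_{\partial_r}u+Su)|_{\partial M}\quad\text{(Robin)},$$
where $S$ is an endomorphism of $V|_{\partial M}$. A tilde marks the corresponding objects on the dual bundle $\tilde V$, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing of $V$ with $\tilde V$.

On a collar $\partial M\times[0,\varepsilon]$ with normal coordinates $(y,r)$, identify fibres by parallel transport in $r$. Then $\nabla_{\partial_r}=\partial_r$. Write $[f]_j$ for the coefficient of $r^j$ in the Taylor series of $f$ at $r=0$.

Fix $\alpha\in\mathbb C$, with $\operatorname{Re}\alpha<2$ in the Dirichlet case and $\operatorname{Re}\alpha<1$ in the Robin case. Let $\rho$ be a smooth section of $\tilde V$. Let $\phi$ be a smooth section of $V$ over the interior, with $r^\alpha\phi$ smooth on the closed collar. Put $\phi_i=[r^\alpha\phi]_i$ and $\rho_j=[\rho]_j$. The *heat content* is
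$$\beta(t)=\int_M\int_M\langle K(x,x';t)\phi(x'),\rho(x)\rangle\,dx'\,dx,$$
where $K$ is the smooth kernel of $e^{-tD_B}$. The integral converges absolutely, since in the Dirichlet case $K$ vanishes for $x'\in\partial M$.

Let $\ell(r)=r^{1-\alpha}/(1-\alpha)$ if $\alpha\ne1$, and $\ell(r)=\ln r$ if $\alpha=1$. For a smooth section $u$ of $\tilde V$, the regularized integral of [1] is
$$\mathcal I(\phi,u)=\lim_{\delta\downarrow0}\Big(\int_{r>\delta}\langle\phi,u\rangle\,dx+\ell(\delta)\int_{\partial M}\langle\phi_0,[u]_0\rangle\,dy\Big).$$
It is linear in $u$. It equals the ordinary integral if $\operatorname{Re}\alpha<1$ or $[u]_0=0$.

**Theorem A** ([1, Theorem 1.4]). *As $t\downarrow0$,*
$$\beta(t)\sim\sum_{n\ge0}\frac{(-t)^n}{n!}\,\mathcal I(\phi,\tilde D^n\rho)+\sum_{k\ge0}t^{(1+k-\alpha)/2}\int_{\partial M}\beta_{k,\alpha}\,dy,$$
*except that for $\alpha=1$ one must add the series*
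$$-\frac{\ln t}{2}\sum_{n\ge0}\frac{(-t)^n}{n!}\int_{\partial M}\langle\phi_0,[\tilde D^n\rho]_0\rangle\,dy .$$
*Here $\beta_{k,\alpha}=\sum_{i+j\le k}\beta_{k,\alpha,i,j}(\phi_i,\rho_j)$, where the $\beta_{k,\alpha,i,j}$ are natural tangential bilinear differential operators, holomorphic in $\alpha$ for $\alpha\neq1$.*

Let $L_{ab}$ be the second fundamental form, with $L_{ab}=\delta_{ab}$ for the unit ball, and let $\operatorname{Ric}_{mm}$ be the Ricci curvature in the normal direction. A colon denotes tangential covariant differentiation, repeated tangential indices are summed, and $\gamma$ is Euler's constant. Put
$$L=L_{aa},\qquad q=\tfrac18L^2-\tfrac14L_{ab}L_{ab}-\tfrac14\operatorname{Ric}_{mm},$$
$$c_\alpha=\frac{2^{1-\alpha}\,\Gamma(\frac{2-\alpha}2)}{\sqrt\pi\,(\alpha-1)}=-\frac{\Gamma(1-\alpha)}{\Gamma(\frac{3-\alpha}2)} .$$
The two forms of $c_\alpha$ agree by the duplication formula.

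**Theorem B** ([1, Theorem 1.5]). *The following identities hold after integration over $\partial M$.*

*(i) For Dirichlet conditions and $\alpha\ne1$,*
$$\begin{aligned}
\beta_{0,\alpha}&=c_\alpha\langle\phi_0,\rho_0\rangle,\qquad \beta_{1,\alpha}=c_{\alpha-1}\langle\phi_1-\tfrac12L\phi_0,\rho_0\rangle,\\
\beta_{2,\alpha}&=c_{\alpha-2}\Big\{\langle\phi_2-\tfrac12L\phi_1,\rho_0\rangle+\frac{\alpha-1}{\alpha-2}\,q\langle\phi_0,\rho_0\rangle+\frac{\langle\phi_0,2\rho_2-L\rho_1\rangle}{(\alpha-1)(\alpha-2)}\\
&\qquad\qquad+\frac{\alpha-3}{2(\alpha-1)(\alpha-2)}\big(\langle\phi_{0:a},\rho_{0:a}\rangle-\langle E\phi_0,\rho_0\rangle\big)\Big\}.
\end{aligned}$$

*(ii) For Dirichlet conditions and $\alpha=1$,*
$$\begin{aligned}
\beta_{0,1}&=\tfrac\gamma2\langle\phi_0,\rho_0\rangle,\qquad\beta_{1,1}=-\tfrac2{\sqrt\pi}\langle\phi_1-\tfrac12L\phi_0,\rho_0\rangle,\\
\beta_{2,1}&=-\tfrac\gamma2\langle\phi_0,[\tilde D\rho]_0\rangle-\langle\phi_2-\tfrac12L\phi_1,\rho_0\rangle+\langle\phi_0,\rho_2-\tfrac12L\rho_1\rangle .
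\end{aligned}$$
*Together with Theorem A, these determine $\beta(t)$ up to $O(t^{3/2})$.*

*(iii) For Robin conditions,*
$$\begin{aligned}
\beta_{0,\alpha}&=0,\qquad\beta_{1,\alpha}=\frac{2\alpha}{2-\alpha}\,c_{\alpha+1}\langle\phi_0,\tilde B\rho\rangle,\\
\beta_{2,\alpha}&=\frac{-2}{3-\alpha}\,c_\alpha\big\langle(1-\alpha)\phi_1+S\phi_0+\tfrac\alpha2L\phi_0,\ \tilde B\rho\big\rangle .
\end{aligned}$$
*At $\alpha=0$ the factor $\frac{2\alpha}{2-\alpha}c_{\alpha+1}$ is read as its limit, which is $1$.*

The arXiv version of [1] prints $-\frac\alpha2L\phi_0$ in the last formula. This is a misprint: Lemma 4.4 of [1] gives the plus sign, as does our proof. An independent check is at the end of §6.

### Previous work

For smooth data, see van den Berg and Gilkey [2]. Savo [3] gave a recursion for all the coefficients in the case of smooth data and the scalar Dirichlet Laplacian. Singular initial temperatures were studied by van den Berg [4], and Theorems A and B are due to van den Berg, Gilkey and Seeley [1].

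Their proof of Theorem A uses Seeley's parameter-dependent parametrix for the resolvent of a boundary problem, meromorphic continuation in $\alpha$, and a contour integral. It is written out only for Dirichlet conditions. For Theorem B they use Weyl's invariance theory to reduce the problem to 15 unknown constants in the Dirichlet case and 19 in the Robin case. These are then found from product formulas, index shifts, warped products and intertwining relations.

To my knowledge, this has remained the only proof. Later papers on doubly singular data with boundary conditions assume that the expansion exists [5, 6]. The related problem without boundary conditions is again treated by pseudo-differential methods [7].

### What is new

The contribution here is a direct proof of both theorems, together with formulas (9) and (10), which give every coefficient in terms of the explicit recursion (6)–(7). No result of [1] and no heat kernel asymptotics are used.

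The ingredients are classical:

- Moving the semigroup onto the smooth factor $\rho$ is also the first step in [1].
- The ansatz in §4 is the progressing-wave expansion of geometrical optics, which goes back to Hadamard. Cohen and Lewis [8] applied ray expansions formally to diffusion problems.
- The profiles are the repeated integrals of the complementary error function [9, Appendix II], and the transport operator also occurs in Savo's recursion.
- Boundary-layer expansions for smooth data are known in other forms; see, for example, [10, §4].

What makes the proof short is that the singular moments of these profiles are single Gamma factors, and that a crude error estimate suffices.

## 2. Standard facts

**The semigroup.** The operators $D_B$ and $\tilde D_{\tilde B}$ are both associated with the form
$$\int_M\big(\langle\nabla u,\tilde\nabla v\rangle-\langle Eu,v\rangle\big)dx-\int_{\partial M}\langle Su,v\rangle\,dy,$$
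taken on $H^1$ for Robin conditions, and on $H^1_0$ without the boundary term for Dirichlet conditions. By Gårding's inequality they generate holomorphic semigroups on $L^2$, which are transposes of each other [11, Chapters VI and IX]. Holomorphy gives $\|\tilde D^pe^{-t\tilde D_{\tilde B}}\|=O(t^{-p})$. Elliptic regularity [12, Chapter 4] turns this into the usual smoothing estimate
$$\|e^{-t\tilde D_{\tilde B}}u\|_{H^{2p}}\le C_p\,t^{-p}\|u\|_{L^2}\qquad(0<t\le1,\ p=0,1,2,\dots).\tag{1}$$
By Fubini's theorem,
$$\beta(t)=\int_M\langle\phi,v(t)\rangle\,dx,\qquad v(t):=e^{-t\tilde D_{\tilde B}}\rho .\tag{2}$$

**Sobolev embedding and interpolation** [12, Chapter 3 and Appendix B]. For smooth sections $w$ over $M$,
$$\|w\|_{C^1}\le C\|w\|_{H^{m+1}}\le C'\|w\|_{L^2}^{1/2}\,\|w\|_{H^{2m+2}}^{1/2}.\tag{3}$$

**Normal coordinates.** On the collar write $dx=\kappa^2\,dy\,dr$, with $\kappa>0$ and $\kappa(y,0)=1$. Then
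$$\tilde D=-\kappa^{-2}\partial_r\,\kappa^2\partial_r-T_r,\tag{4}$$
where $T_ru=u_{:aa}+\tilde Eu$ acts along the hypersurface at distance $r$. The mean curvature $H=-2\partial_r\ln\kappa$ of these hypersurfaces satisfies $[H]_0=L$. The traced Riccati equation gives $[H]_1=L_{ab}L_{ab}+\operatorname{Ric}_{mm}$. Hence
$$\kappa=1-\tfrac12Lr+qr^2+O(r^3).\tag{5}$$

## 3. The profiles

For $z\in\mathbb C$, $r\ge0$ and $t>0$ put
$$\tau_z=\frac{t^{z/2}}{\Gamma(1+z/2)},\qquad h_{-1}(r,t)=\frac{e^{-r^2/4t}}{\sqrt{\pi t}},\qquad h_n(r,t)=\int_r^\infty h_{n-1}(s,t)\,ds\quad(n\ge0).$$
Thus $\partial_rh_n=-h_{n-1}$. Each $h_n$ inherits from $h_{-1}$ the properties
$$h_n>0,\qquad\partial_th_n=\partial_r^2h_n,\qquad h_n(r,t)=t^{n/2}h_n(r/\sqrt t,1),$$
and $h_n(\cdot,1)$ is rapidly decreasing together with all its derivatives.

For a smooth rapidly decreasing function $f$ on $[0,\infty)$, define the finite part in the same way as $\mathcal I$:
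$$\operatorname{fp}\!\int_0^\infty r^{-\alpha}f\,dr=\lim_{\delta\downarrow0}\Big(\int_\delta^\infty r^{-\alpha}f\,dr+\ell(\delta)f(0)\Big).$$
Finally, put $\gamma_n=\gamma+\frac12(\Gamma'/\Gamma)(1+\frac n2)$, so that $\gamma_0=\frac\gamma2$ and $\gamma_2=\frac{1+\gamma}2$.

**Lemma 1.**

*(a) For $n\ge-1$ and $\operatorname{Re}z>0$, we have $\int_0^\infty r^{z-1}h_n\,dr=\Gamma(z)\tau_{n+z}$ and $h_n(0,t)=\tau_n$.*

*(b) For $n\ge0$ and $\operatorname{Re}\alpha<2$,*
$$\operatorname{fp}\!\int_0^\infty r^{-\alpha}h_n\,dr=\begin{cases}\Gamma(1-\alpha)\,\tau_{n+1-\alpha},&\alpha\ne1,\\ (\frac12\ln t-\gamma_n)\,\tau_n,&\alpha=1.\end{cases}$$

*Proof.* (a) For $n=-1$ the integral is $2^{z-1}\pi^{-1/2}\Gamma(z/2)\,t^{(z-1)/2}$. This equals $\Gamma(z)\tau_{z-1}$ by the duplication formula. Integration by parts gives $\int r^{z-1}h_n=z^{-1}\int r^zh_{n-1}$, which is the inductive step. Taking $z=1$ gives $h_n(0,t)=\int h_{n-1}=\tau_n$ for $n\ge0$. The value $h_{-1}(0,t)=\tau_{-1}$ is immediate.

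(b) We have $\ell'=r^{-\alpha}$, and $\ell(\delta)(h_n(0,t)-h_n(\delta,t))\to0$ because $\operatorname{Re}\alpha<2$. Integration by parts therefore shows that the finite part equals $\int_0^\infty\ell\,h_{n-1}\,dr$. If $\alpha\ne1$, apply (a) with $z=2-\alpha$. If $\alpha=1$, differentiate (a) in $z$ at $z=1$ and use $\Gamma'(1)=-\gamma$. ∎

## 4. The approximate solution

Put $U_{2n}=(-\tilde D)^n\rho$, and $U_n=0$ for odd $n$. Then $\sum_{n\ge0} U_n\tau_n$ is the formal series $e^{-t\tilde D}\rho$. It solves the heat equation but not the boundary condition, and we correct it by subtracting $\sum_{n\ge0} A_nh_n$.

Define smooth sections $A_n$ of $\tilde V$ on the collar by $A_{-1}=0$ and, for $n\ge0$,
$$\partial_r(\kappa A_n)=-\tfrac12\kappa\,\tilde DA_{n-1},\tag{6}$$
$$[A_n]_0=\begin{cases}[U_n]_0&\text{(Dirichlet)},\\ \tilde B(A_{n-1}-U_{n-1})&\text{(Robin)}.\end{cases}\tag{7}$$
Each step is one integration in $r$. The $A_n$ do not depend on $\phi$ or $\alpha$.

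Let $\chi(r)$ be a smooth cutoff, equal to $1$ near $0$ and supported in $[0,\varepsilon)$. For even $N\ge2$ set
$$v_N=\sum_{n=0}^N\big(U_n\tau_n-\chi A_nh_n\big)+\chi\,rA_{N+1}\tau_N .$$
The last term serves only to make the Robin condition exact.

**Lemma 2.** *We have $\tilde Bv_N=0$, and $\|v_N(t)-v(t)\|_{C^1}=O(t^{N/4-(m+1)/2})$ as $t\downarrow0$.*

*Proof.* *The boundary condition.* In the Dirichlet case it follows from (7) and $h_n(0,t)=\tau_n$. In the Robin case,
$$\tilde B(U_n\tau_n-\chi A_nh_n)=\tilde B(U_n-A_n)\,\tau_n+[A_n]_0\tau_{n-1}=[A_n]_0\tau_{n-1}-[A_{n+1}]_0\tau_n .$$
Since $[A_0]_0=0$, the sum over $n$ telescopes to $-[A_{N+1}]_0\tau_N$. The last term of $v_N$ cancels this.

*The equation.* By (4), the equations for $h_n$, and (6),
$$\begin{aligned}(\partial_t+\tilde D)(A_nh_n)&=(\tilde DA_n)h_n+2\kappa^{-1}\partial_r(\kappa A_n)\,h_{n-1}\\&=(\tilde DA_n)h_n-(\tilde DA_{n-1})h_{n-1}.\end{aligned}$$
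The sum over $n$ telescopes to $(\tilde DA_N)h_N$. Likewise $(\partial_t+\tilde D)\sum_{n\le N}U_n\tau_n=(\tilde DU_N)\tau_N$. Both are $O(t^{N/2})$. Derivatives of $\chi$ are supported away from $r=0$, where each $h_n$ is $O(t^\infty)$. The last term of $v_N$ contributes $O(t^{N/2-1})$. Hence
$$f:=(\partial_t+\tilde D)v_N=O(t^{N/2-1})\quad\text{uniformly on }M.$$

*The error.* Let $w=v_N-v$. Then $(\partial_t+\tilde D)w=f$ and $\tilde Bw=0$. Also $w(t)\to0$ in $L^2$ as $t\downarrow0$, because $U_0\tau_0=\rho$ and each $h_n$ with $n\ge0$ tends boundedly to $0$ on $r>0$. Duhamel's formula and (1) with $p=0$ give
$$w(t)=\int_0^te^{-(t-s)\tilde D_{\tilde B}}f(s)\,ds,\qquad\|w(t)\|_{L^2}=O(t^{N/2}).$$
On the other hand, $\|w(t)\|_{H^{2m+2}}=O(t^{-m-1})$. This bound holds for $v$ by (1), and for $v_N$ because $\partial_r^jh_n=O(t^{(n-j)/2})$ uniformly in $r$. Now apply (3). ∎

## 5. Proof of Theorem A

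We first replace $v$ by $v_N$ in (2). In the Robin case $\phi$ is integrable. In the Dirichlet case $r\phi$ is integrable, and $w=v_N-v$ vanishes on $\partial M$, so $|w|\le Cr\|w\|_{C^1}$. In both cases
$$\Big|\int_M\langle\phi,w\rangle\,dx\Big|\le C\|w\|_{C^1}\qquad\text{and}\qquad\int_M\langle\phi,v_N\rangle\,dx=\mathcal I(\phi,v_N).$$
Lemma 2 and the linearity of $\mathcal I$ therefore give
$$\beta(t)=\sum_{n=0}^N\tau_n\,\mathcal I(\phi,U_n)-\sum_{n=0}^N\operatorname{fp}\!\int_0^\infty r^{-\alpha}F_nh_n\,dr+O(t^{N/4-(m+1)/2}),\tag{8}$$
where
$$F_n(r)=\chi(r)\int_{\partial M}\langle\Phi,\kappa A_n\rangle\,dy,\qquad\Phi=\kappa\,r^\alpha\phi .$$
The first sum in (8) is a partial sum of the interior series in Theorem A.

The function $F_n$ is smooth and compactly supported on $[0,\infty)$. Its Taylor coefficients are the integrals over $\partial M$ of
$$P_{n,j}:=\big[\langle\Phi,\kappa A_n\rangle\big]_j .$$
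Replace $F_n$ in (8) by its Taylor polynomial of degree $N-n$. The difference is at most $Cr^{N-n+1}$ on all of $[0,\infty)$. By Lemma 1(a) it contributes $O(t^{(N+2-\operatorname{Re}\alpha)/2})$, which the error in (8) absorbs.

Lemma 1 now evaluates each monomial $r^j$: use (b) for $j=0$, and (a) with $z=j+1-\alpha$ for $j\ge1$. Collect the terms with $n+j=k$. For $\alpha\neq1$ they give $t^{(1+k-\alpha)/2}\int_{\partial M}\beta_{k,\alpha}\,dy$, where
$$\boxed{\ \beta_{k,\alpha}=-\frac1{\Gamma(\frac{3+k-\alpha}2)}\sum_{j=0}^k\Gamma(j+1-\alpha)\,P_{k-j,\,j}.\ }\tag{9}$$
For $\alpha=1$ only the term $j=0$ changes. We obtain $t^{k/2}\int_{\partial M}(\beta_{k,1}+\check\beta_k\ln t)\,dy$, where
$$\beta_{k,1}=\frac1{\Gamma(1+\frac k2)}\Big(\gamma_kP_{k,0}-\sum_{j=1}^k(j-1)!\,P_{k-j,\,j}\Big),\qquad\check\beta_k=-\frac{P_{k,0}}{2\,\Gamma(1+\frac k2)}.\tag{10}$$
When $\alpha=1$ the boundary condition is Dirichlet, so $P_{k,0}=\langle\phi_0,[U_k]_0\rangle$ by (7). The terms $\check\beta_k$ thus form exactly the logarithmic series in Theorem A.

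These coefficients do not depend on $N$, and the exponent of the error in (8) tends to infinity with $N$. This proves the complete expansion.

It remains to check the form of the coefficients. We claim that each Taylor coefficient of $A_n$ is a sum of natural tangential differential operators applied to $\rho_0,\dots,\rho_n$. Assume this for $A_{n-1}$. Then (7) gives it for $[A_n]_0$, since $U_n$ and $\tilde BU_{n-1}$ involve at most $n$ derivatives of $\rho$. Equation (6) then gives it for the higher Taylor coefficients.

Consequently $P_{n,j}$ is a natural tangential bilinear expression in $\phi_0,\dots,\phi_j$ and $\rho_0,\dots,\rho_n$, with coefficients independent of $\alpha$. Since $n+j=k$ in (9) and (10), this is the required decomposition. The Gamma factors in (9) are holomorphic for $\operatorname{Re}\alpha<2$, $\alpha\neq1$. ∎

## 6. Proof of Theorem B

For $\alpha\ne1$ and $k\le2$, formula (9) reads
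$$\begin{gathered}\beta_{0,\alpha}=c_\alpha P_{0,0},\qquad\beta_{1,\alpha}=c_{\alpha-1}\Big(P_{0,1}+\frac{P_{1,0}}{1-\alpha}\Big),\\ \beta_{2,\alpha}=c_{\alpha-2}\Big(P_{0,2}+\frac{P_{1,1}}{2-\alpha}+\frac{P_{2,0}}{(1-\alpha)(2-\alpha)}\Big).\end{gathered}\tag{11}$$
By (5),
$$[\Phi]_0=\phi_0,\qquad[\Phi]_1=\phi_1-\tfrac12L\phi_0,\qquad[\Phi]_2=\phi_2-\tfrac12L\phi_1+q\phi_0 .$$

**Dirichlet conditions.** By (6) and (7), $\kappa A_0=\rho_0$. Then (4) and (5) give $[\tilde DA_0]_0=(2q-T_0)\rho_0$. The next two steps of the recursion give
$$\kappa A_1=r(\tfrac12T_0-q)\rho_0+O(r^2),\qquad[A_2]_0=-[\tilde D\rho]_0=2\rho_2-L\rho_1+T_0\rho_0 .$$
Therefore
$$\begin{aligned}P_{0,j}&=\langle[\Phi]_j,\rho_0\rangle,&P_{1,0}&=0,\\ P_{1,1}&=\langle\phi_0,(\tfrac12T_0-q)\rho_0\rangle,&P_{2,0}&=\langle\phi_0,2\rho_2-L\rho_1+T_0\rho_0\rangle .\end{aligned}$$

Substitute these into (11). The formulas for $\beta_{0,\alpha}$ and $\beta_{1,\alpha}$ are immediate. In $\beta_{2,\alpha}/c_{\alpha-2}$, the coefficients of $q\langle\phi_0,\rho_0\rangle$ and of $\langle\phi_0,T_0\rho_0\rangle$ are respectively
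$$1-\frac1{2-\alpha}=\frac{\alpha-1}{\alpha-2},\qquad\frac1{2(2-\alpha)}+\frac1{(1-\alpha)(2-\alpha)}=\frac{3-\alpha}{2(\alpha-1)(\alpha-2)} .$$
Integration by parts on $\partial M$ replaces $\langle\phi_0,T_0\rho_0\rangle$ by $\langle E\phi_0,\rho_0\rangle-\langle\phi_{0:a},\rho_{0:a}\rangle$. This proves (i).

For $\alpha=1$, formula (10) gives
$$\beta_{0,1}=\tfrac\gamma2P_{0,0},\qquad\beta_{1,1}=-\tfrac2{\sqrt\pi}P_{0,1},\qquad\beta_{2,1}=\tfrac\gamma2P_{2,0}+\big(\tfrac12P_{2,0}-P_{1,1}-P_{0,2}\big).$$
We have $P_{2,0}=-\langle\phi_0,[\tilde D\rho]_0\rangle$, and in the last bracket the terms containing $T_0$ and $q$ cancel. This proves (ii). The remainder there is $O(t^{3/2})$ because $\check\beta_3=0$.

**Robin conditions.** Now (5), (6) and (7) give
$$A_0=0,\qquad\kappa A_1=-\tilde B\rho,\qquad[A_2]_0=\tilde BA_1=-(\tfrac12L+\tilde S)\tilde B\rho .$$
Therefore
$$P_{0,j}=0,\qquad P_{1,j}=-\langle[\Phi]_j,\tilde B\rho\rangle,\qquad P_{2,0}=-\langle(\tfrac12L+S)\phi_0,\tilde B\rho\rangle .$$
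By (11), $\beta_{0,\alpha}=0$ and
$$\begin{aligned}\beta_{1,\alpha}&=-\frac{c_{\alpha-1}}{1-\alpha}\langle\phi_0,\tilde B\rho\rangle,\\ \beta_{2,\alpha}&=-\frac{c_{\alpha-2}}{(1-\alpha)(2-\alpha)}\big\langle(1-\alpha)(\phi_1-\tfrac12L\phi_0)+(\tfrac12L+S)\phi_0,\ \tilde B\rho\big\rangle .\end{aligned}$$
The relation $\Gamma(z+1)=z\Gamma(z)$ gives $c_{\alpha-2}=\frac{2(1-\alpha)(2-\alpha)}{3-\alpha}c_\alpha$. Applying this at $\alpha$ and at $\alpha+1$ proves (iii). ∎

**Remark (the sign in (iii)).** The following check, modelled on [1, Lemma 4.4], is not needed for the proof. On $S^1\times[0,1]$ take the metric $e^{2f(r)}dy^2+dr^2$, with $f(0)=0$. Let $D=-\partial_r^2-e^{-2f}\partial_y^2$, with boundary condition $\partial_ru=0$ for the ordinary derivative. Let $\phi=\chi r^{-\alpha}$ and $\rho=\chi re^{-f}$, with $\alpha\notin\mathbb Z$.

The temperature solves the flat one-dimensional Neumann problem, and $\rho\,dx=\chi r\,dy\,dr$. So $\beta(t)$ does not depend on $f$. The connection of $D$ has $\nabla_{\partial_r}=\partial_r-\frac12f'$, so at $r=0$
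$$\phi_0=1,\quad\phi_1=-\tfrac12f'(0),\quad S=\tfrac12f'(0),\quad L=-f'(0),\quad\tilde B\rho=1 .$$
Thus $(1-\alpha)\phi_1+S\phi_0+\lambda L\phi_0=(\frac\alpha2-\lambda)f'(0)$. This is independent of $f$ only if $\lambda=+\frac\alpha2$.
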